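# Proof of Spin Depolarization about ν = 1 in the Lowest Landau Level at Finite Doping and Zeeman Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the exact ground state of Coulomb electrons in the lowest Landau level contains a finite density of additional reversed spins on both sides of ν = 1. The result holds in the infinite system for 7/8 ≤ ν ≤ 9/8, ν ≠ 1, at every Zeeman energy up to 0.015 e²/εℓ, the value in the absorption experiment of Aifer, Goldberg and Broido. At zero Zeeman energy the range widens to 4/5 ≤ ν ≤ 6/5. No form is assumed for the ground state. We compare a closed-form lower bound on the energy of every state with the energies of two Skyrmion crystals. The resulting bound on the number of reversed spins is explicit, but lies well below the measured number.

PACS numbers: 73.43.Cd, 73.43.Lp, 71.70.Gm, 78.67.De

---

At filling factor $\nu=1$ the Coulomb interaction aligns all spins in the lowest Landau level. When the ratio $g$ of the Zeeman splitting to the Coulomb energy $e^2/\epsilon\ell$ is small, a charge added to this ferromagnet is predicted to reverse further spins and form a Skyrmion [1,2]. The resulting loss of polarization was seen in NMR [3], and Aifer, Goldberg and Broido measured it on an absolute scale by polarized absorption at $g\approx0.015$ [4]. Later optical experiments confirm it [5].

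These measurements involve a finite density of charges. There the theory rests on small systems and on comparisons among trial states, such as Hartree-Fock Skyrme crystals [6] and composite-fermion states [7]. Such comparisons cannot exclude a correlated, maximally polarized state of still lower energy. Exact Skyrmion eigenstates are known for contact interactions [8], but their interaction energy equals that of a bare hole. Semidefinite programming now certifies tight lower bounds on Coulomb energies in a Landau level [9]. We know of no proof, however, that the Coulomb ground state is depolarized at any specified filling near $\nu=1$.

In this letter we give such a proof for a whole interval of fillings at the Zeeman energy of Ref. [4]. Let $\nu_\uparrow,\nu_\downarrow$ be the fillings of the two spin levels and put $\delta=|\nu-1|$. The number of additional reversed spins per flux quantum is $\kappa=\nu_\downarrow$ for $\nu<1$ and $\kappa=1-\nu_\uparrow$ for $\nu>1$. The polarization is then

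$$S_z=\frac{1-\delta-2\kappa}{\nu},\qquad S\equiv1+\frac{\kappa}{\delta}. \tag{1}$$

Here $S$ is the Skyrmion size fitted in Refs. [3,4]. The single-particle model at zero temperature has $S=1$. With $E_0=\sqrt{\pi/2}$ and $J(x)=e^{-x}I_0(x)$, define

$$
\begin{aligned}
L(\delta)&=\frac{\arccos\sqrt\delta-\sqrt{\delta(1-\delta)}}{\sqrt{2\pi}},\\
C(\delta)&=\frac{2\sqrt2\arctan\sqrt{(1-\delta)/2\delta}-2\arccos\sqrt\delta}{\sqrt{2\pi}},\\
\Delta(\delta)&=L(\delta)-\frac{E_0}{4\delta}\,[1-J(\delta)]-0.0077 .
\end{aligned}\tag{2}
$$

**Theorem.** *Every ground state of the model defined below has the following properties.*

*(a) If $0<\delta\le1/8$ and $0\le g\le0.015$, then $\kappa\ge0.002\,\delta$.*

*(b) If $0<\delta\le1/5$ and $g\geq 0$, then $\Delta(\delta)>0$ and*

$$S\ \ge\ 1+\frac{\Delta(\delta)-g(1-\delta)/2\delta}{C(\delta)} . \tag{3}$$

Table I lists values of the bound (3).

The system is an infinite, clean layer of zero width at zero temperature, with a neutralizing background and no Landau level mixing. We set $\ell=e^2/\epsilon\ell=1$. The one-particle orbital space consists of entire functions of $z=x+iy$ with weight $e^{-|z|^2/2}$. Its orbitals $|m\rangle$ are eigenstates of $N=b^\dagger b$, where $b^\dagger=z/\sqrt2$. The projection of $e^{i\mathbf q\cdot\mathbf r}$ is $e^{-q^2/4}\tau_{\mathbf q}$, with $\tau_{\mathbf q}$ a magnetic translation.

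We admit all translation-invariant many-body states. A crystal is included through its average over translations. If $\Sigma(\mathbf q)$ is the connected guiding-center structure factor per flux quantum, the Coulomb energy per flux quantum is $E-\nu E_0/2$, where

$$E=\frac12\int\frac{d^2q}{2\pi}\frac{e^{-q^2/2}}{q}\,\Sigma(\mathbf q)=\frac1{2\sqrt{2\pi}}\int_1^\infty\frac{F(s)\,ds}{\sqrt{s-1}},\qquad F(s)=\int\frac{d^2q}{2\pi}\,e^{-sq^2/2}\,\Sigma(\mathbf q). \tag{4}$$

With $y=(s-1)/(s+1)$ one has

$$a_s\equiv\int\frac{d^2q}{2\pi}\,e^{-sq^2/4}\tau_{\mathbf q}=(1-y)y^N.$$

Thus $F(s)$ is the variance of the bounded observable $A_s=(1-y)\sum_my^m(n_{m\uparrow}+n_{m\downarrow})$.

A ground state is a minimizer of $E+g\kappa$ at fixed $\nu$. Minimizers exist by weak compactness and Fatou's lemma. Particle-hole conjugation combined with spin reversal sends $\nu\to2-\nu$ and preserves $F$ and $\kappa$. We therefore take $\nu=1-\delta$ throughout the proof.

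Several ingredients come from earlier work. The lower bound follows the electrostatic arguments of Onsager and of Lieb and Narnhofer [10], together with the classical bound on the variance of an integer [11]. The first trial state is a holomorphic Slater determinant [8] built on the theta-function textures of Ref. [12]. The second uses the orbital pairing of Ref. [2] in a mixed Hartree-Fock state, as in Ref. [13]. What is new is a lower bound that allows reversed spins, and control of both trial energies accurate enough to fall below it.

We begin with the lower bound. The operators $\sigma_m=1-n_{m\uparrow}-n_{m\downarrow}$ commute and take the values $0,\pm1$. They satisfy $\sigma_m^2=\sigma_m+2d_m$, where $d_m=n_{m\uparrow}n_{m\downarrow}$. Fix their values and keep each orbital independently with probability $y^m$. The sum $Y$ of the retained $\sigma_m$ is an integer, so $Y^2\ge Y$. Averaging over the selection gives the operator inequality

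$$\Big(\sum_my^m\sigma_m\Big)^2\ge\sum_my^{2m}\sigma_m-2\sum_my^m(1-y^m)\,d_m . \tag{5}$$

Magnetic translations act irreducibly, so in an invariant state every orbital has the same mean occupation. Hence $\langle\sigma_m\rangle=\delta$ and $\langle d_m\rangle\le\kappa$. Multiplying (5) by $(1-y)^2$ and taking expectations yields

$$F(s)\ge\frac\delta s-\delta^2-\frac{2(s-1)}{s(s+1)}\,\kappa .$$

We use this in (4) for $s\le1/\delta$, and $F\ge0$ for larger $s$. The integrals are elementary, and every state obeys

$$E\ \ge\ \delta L(\delta)-C(\delta)\,\kappa . \tag{6}$$

Both $L$ and $C$ decrease with $\delta$, and $C\le(\sqrt2-1)E_0<0.52$. It remains to find states for which $E+g\kappa$ is less than $\delta L$.

Every operator $0\le\gamma\le1$ is the one-body density matrix of a quasi-free state. By Wick's theorem the variance of $A_s$ in that state is $\mathrm{Tr}\,[a_s\gamma a_s(1-\gamma)]$. We call its translation average, inserted in (4), the Fock energy $E_F$. Averaging the state over translations also adds the variance of $\langle A_s\rangle$. This gives the Hartree energy

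$$E_H=\frac12\sum_{\mathbf q\ne0}\frac{|\rho_{\mathbf q}|^2}{q}, \tag{7}$$

where $\rho_{\mathbf q}$ are the Fourier coefficients of the local filling factor.

The first trial state is a dense Skyrmion crystal. Let $\Lambda$ be a triangular lattice of cell area $4\pi/\delta$. In a magnetic field of strength $\delta$ this cell carries two flux quanta. Let $\theta_\uparrow,\theta_\downarrow$ be an orthogonal, equal-norm basis of its lowest Landau level. Normalize them so that

$$f(\mathbf r)=\big(|\theta_\uparrow|^2+|\theta_\downarrow|^2\big)e^{-\delta|z|^2/2}$$

has mean one.

The Fourier coefficient $f_{\mathbf G}$ is $e^{-G^2/4\delta}$ times half the trace of a magnetic translation on this two-dimensional space. That translation is traceless unless $\mathbf G\in2\Lambda^*$, where it is a pure phase. The nonzero coefficients are therefore

$$|f_{\mathbf G}|=\xi^M,\qquad G^2=MG_1^2,\qquad M=i^2+ij+j^2,$$

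with $i,j$ integers, $G_1^2=8\pi\delta/\sqrt3$ and $\xi=e^{-2\pi/\sqrt3}=0.026580$.

The map $V:u\mapsto(\theta_\uparrow u,\theta_\downarrow u)$ takes the lowest Landau level at field $\nu$ into the physical spinor space at field one. With $\tau'$ the magnetic translations at field $\nu$, we set

$$T=V^\dagger V=\sum_{\mathbf G}f_{\mathbf G}\,e^{-G^2/4\nu}\tau'_{\mathbf G},\qquad\gamma=VT^{-1}V^\dagger . \tag{8}$$

Put $x=G_1^2/2\nu$ and $\eta=0.16\,e^{-x/2}$. The coefficients of $T-1$ have absolute sum at most $\eta$, and at most $G_1\eta$ when weighted by $G$. The Neumann series then gives $T^{-1}=\sum c_{\mathbf k}\tau'_{\mathbf k}$, with

$$\sum_{\mathbf k\ne0}|c_{\mathbf k}|\le\frac\eta{1-\eta},\qquad\sum_{\mathbf k}k|c_{\mathbf k}|\le\frac{G_1\eta}{(1-\eta)^2},\qquad|c_0|\le1+\frac{\sum_{\mathbf G\ne0}|f_{\mathbf G}|^2}{1-\eta}<1.006 . \tag{9}$$

Thus $\gamma$ is a periodic projector of filling $\nu$. After a global spin rotation it has $\kappa\le\nu/2$.

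To bound its Fock energy, expand $\gamma=\sum\gamma_{\mathbf k}\tau_{\mathbf k}$ with $2\times2$ spin matrices $\gamma_{\mathbf k}$, and let $\mu_{\mathbf k}=\mathrm{Tr}\,\gamma_{\mathbf k}^\dagger\gamma_{\mathbf k}$. Write $\mathrm{tr}$ for the trace per flux quantum. Since $\gamma^2=\gamma$, the Fock part of $\Sigma$ is

$$\mathrm{tr}\,(\gamma-\gamma\tau_{\mathbf q}\gamma\tau_{\mathbf q}^\dagger)=\sum_{\mathbf k}\mu_{\mathbf k}\,[1-\cos(\mathbf q\wedge\mathbf k)].$$

Integrating over $\mathbf q$ produces the spin-wave dispersion [14]:

$$E_F=\frac{E_0}2\sum_{\mathbf k}\mu_{\mathbf k}\,[1-J(k^2/4)] . \tag{10}$$

We need two moments of $\mu$. First, $\sum\mu_{\mathbf k}=\nu$ and $\mu_0\ge\nu^2/2$, so the weight at $\mathbf k\ne0$ is at most $\nu-\nu^2/2\le1/2$. Second, $\sum\mu_{\mathbf k}k^2=2\,\mathrm{tr}\,K^\dagger K$ with $K=[b,\gamma]$, and this trace can be found exactly.

Let $U=VT^{-1/2}$, so that $\gamma=UU^\dagger$, and let $b'$ be the lowering operator at field $\nu$. Because $V$ commutes with multiplication by $z$,

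$$b^\dagger U=UZ,\qquad Z=\nu^{-1/2}(b'^\dagger+B),\qquad B=T^{1/2}[b'^\dagger,T^{-1/2}].$$

The operator $B$ is periodic, and its coefficients decay rapidly by the binomial series. The first relation implies $K=(1-\gamma)b\gamma$, and hence

$$U^\dagger K^\dagger KU=[Z^\dagger,Z]-1=\frac1\nu-1+\frac1\nu\Big([b',B]+[B^\dagger,b'^\dagger]+[B^\dagger,B]\Big).$$

The three commutators have zero trace per unit area. The level at field $\nu$ holds $\nu$ states per physical flux quantum. Therefore $\mathrm{tr}\,K^\dagger K=\delta$, and $\sum\mu_{\mathbf k}k^2=2\delta$.

The function $J(x)$ is the angular average of $e^{-x(1-\cos\varphi)}$, so it is convex. We add weight at $\mathbf k=0$ to bring the weight at $\mathbf k\ne0$ up to a total of $1/2$, which leaves (10) unchanged. The mean of $k^2/4$ is then $\delta$, and Jensen's inequality gives

$$E_F\le\frac{E_0}4\,[1-J(\delta)] . \tag{11}$$

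For the Hartree energy, the local filling is $\nu f(\mathbf r)\langle\mathbf r|T^{-1}|\mathbf r\rangle$, where $|\mathbf r\rangle$ is a normalized coherent state at field $\nu$. From its Fourier coefficient at $\mathbf q\ne0$ we subtract $\nu e^{-q^2/4\nu}$ times the corresponding coefficient of $TT^{-1}$, which is zero. This leaves

$$\rho_{\mathbf q}=\nu\sum_{\mathbf G\ne0}f_{\mathbf G}\,c_{\mathbf q-\mathbf G}\Big[e^{-|\mathbf q-\mathbf G|^2/4\nu}-e^{-(q^2+G^2)/4\nu\,\pm\,i\mathbf G\wedge\mathbf q/2\nu}\Big], \tag{12}$$

where the sign depends on the orientation of the field. The term $\mathbf G=\mathbf q$ equals $\nu f_{\mathbf q}c_0(1-e^{-Mx})$, and $1-e^{-Mx}\le M(1-e^{-x})$.

In every other term both exponentials have modulus at most $e^{-x/2}$, and their exponents differ by a number of modulus $qG/2\nu$. These terms therefore sum to at most $\frac12qe^{-x/2}\phi_{\mathbf q}$, where

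$$\phi_{\mathbf q}=\sum_{\mathbf G\ne\mathbf q}G\,|f_{\mathbf G}|\,|c_{\mathbf q-\mathbf G}|.$$

Let $\beta=\sum_{\mathbf G\ne0}M^2\xi^{2M}<0.00424$. The Schwarz and Young inequalities, together with (9), give

$$\sum_{\mathbf q}q\,\phi_{\mathbf q}^2\le\|\phi\|_2\,\|q\phi\|_2\le\beta G_1^3\,\frac{\eta^2(2-\eta)}{(1-\eta)^3}\le\beta G_1^3\,(0.282)^2e^{-x}.$$

Since $\sqrt{E_H}$ is a norm, we obtain

$$E_H\le\frac{\beta G_1^3}8\Big[1.006\,\frac{1-e^{-x}}x+0.282\,e^{-x}\Big]^2\le0.0077\,\delta . \tag{13}$$

The last step uses $\beta G_1^3/8\le0.01088\,\delta\sqrt x$, together with $x^{1/4}e^{-x}\le0.551$ and $x^{1/4}(1-e^{-x})/x\le x^{1/4}/(1+x/2)\le0.678$.

The dense crystal thus has $E+g\kappa\le\delta(L-\Delta)+g(1-\delta)/2$. A ground state has no more energy than this, and (6) gives (3).

The function $\delta\Delta$ is concave on $(0,1/5]$, because

$$(\delta L)''=\frac{4\delta-3}{2\sqrt{2\pi\delta(1-\delta)}}<-1,\qquad\frac{E_0}4J''\le\frac{3E_0}8<0.5 .$$

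It vanishes at $\delta=0$ and is positive at $\delta=1/5$ (Table I). This proves (b).

The function $\delta(\Delta-0.0011)-0.015(1-\delta)/2$ is also concave. By Table I it is positive at $\delta=1/19$ and at $\delta=1/8$. With $C<0.52$, this proves (a) for $1/19\le\delta\le1/8$.

For $\delta\le1/19$ we use a second trial state, a dilute lattice of small Skyrmions. Put $t=0.62$ and define

$$W=\sum_mw_m|m\rangle\langle m|,\qquad w_m=\int_0^{17.2}\frac{u^me^{-u}}{m!}\,du .$$

The operator $W$ is the projection into the Landau level of the indicator function of a disk of radius $\sqrt{34.4}$. Place such disks on a triangular lattice with $\delta'=\delta/w_0$ sites per flux quantum. Since $w_0=1-e^{-17.2}$, we have $\delta'\le0.0527$. The disks are then disjoint, so the translates of $W$ obey $\sum_{\mathbf R}W_{\mathbf R}\le1$.

One Skyrmion changes the density matrix by an operator $D^0$ with spin blocks

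$$D^0_{\uparrow\uparrow}=-t^N,\qquad D^0_{\downarrow\downarrow}=t^{N+1},\qquad D^0_{\downarrow\uparrow}=(D^0_{\uparrow\downarrow})^\dagger=O=\sum_{m=0}^{19}\sqrt{m+1}\;p_m|m\rangle\langle m+1|, \tag{14}$$

where

$$p_m=\Big[\frac{t^{m+1}(w_{m+1}-t^{m+1})}{m+1}\Big]^{1/2}.$$

Let $D$ be $w_0D^0$ with its entries on $|m\downarrow\rangle$ and $|m+1\uparrow\rangle$ deleted for $m\ge40$. The Poisson tail $w_j$ is log-concave and exceeds $t^j$ at $j=1$ and $j=40$, hence at all $j$ between.

Write $P_\sigma$ for the spin projectors. Then $WP_\uparrow+D\ge0$ and $WP_\downarrow-D\ge0$. Indeed, on each pair $|m\downarrow\rangle,|m+1\uparrow\rangle$ both operators are $2\times2$ matrices with nonnegative diagonal and determinant. On $|0\uparrow\rangle$ their values are $0$ and $w_0$. It follows that

$$\gamma=P_\uparrow+\sum_{\mathbf R}D_{\mathbf R}$$

satisfies $0\le\gamma\le1$. Since $\mathrm{Tr}\,D=-w_0$, its filling is $1-\delta$.

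We rotate each $D_{\mathbf R}$ about the field axis by an independent, uniformly random angle and average the resulting states. With $\mathcal D=\sum D_{\mathbf R}$,

$$\mathrm{Tr}\,[a_s\gamma a_s(1-\gamma)]=\mathrm{Tr}\,[a_s^2(\mathcal D_{\downarrow\downarrow}-\mathcal D_{\uparrow\uparrow})]-\mathrm{Tr}\,[a_s\mathcal Da_s\mathcal D].$$

For two different sites, the spin-flip parts of the last trace average to zero. The remaining parts are nonnegative, because each diagonal block of $D$ has a definite sign. Dropping the intersite terms therefore gives an upper bound.

What remains is an energy per site. The operators $D$ and $D^0$ differ by less than $4\times10^{-7}$ in trace norm, and replacing one by the other changes this energy by less than $10^{-5}$. For $D^0$, including the Zeeman term, it is

$$\mathcal E=\frac{E_0}2\Big[\frac{1+t}{1-t}-(1+t^2)X(t^N,t^N)-2X(O,O)\Big]+H(\delta')+\frac{gt}{1-t}. \tag{15}$$

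Here $H$ is the Hartree energy per site. As in (10), $X$ is the positive form

$$X(A,A')=\int\frac{d^2k}{2\pi}\;\overline{\mathrm{Tr}\,A\tau_{\mathbf k}}\;\mathrm{Tr}\,A'\tau_{\mathbf k}\;J(k^2/4).$$

We evaluate $X$ using

$$\mathrm{Tr}\,u^N\tau_{\mathbf k}=\frac{e^{-k^2(1+u)/[4(1-u)]}}{1-u},\qquad u^Nb=\frac{[b,u^N]}{u-1}.$$

The Gaussian integrals give

$$
\begin{aligned}
X(t^N,t^N)&=\frac{\sqrt{(1+t)/2}}{1-t^2},\\
X(u^Nb,v^Nb)&=\frac1{2\sqrt{(1-uv)(2-u-v)}}\Big[\frac1{1-uv}+\frac1{2-u-v}\Big].
\end{aligned}\tag{16}
$$

Fix $v=0.728$ and let $\zeta_m$ be the coefficient of $u^m$ in the second line. Then $X(O,v^Nb)=\sum p_m\zeta_m>1.8446$ (Table II), while $X(v^Nb,v^Nb)<3.9215$. The Schwarz inequality gives $X(O,O)>0.8676$. The first term of (15) is therefore less than

$$\frac{E_0}{2}\,(4.26316-2.02397-1.7352)<0.31584 .$$

The missing charge at a site is $(1-t)t^N$, so (7) becomes

$$H(\delta')=\frac{\delta'}2\sum_{\mathbf G\ne0}\frac{e^{-G^2/(1-t)}}G,\qquad G^2=\frac{4\pi\delta'}{\sqrt3}M . \tag{17}$$

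At $\delta'=0.0527$ the prefactor $\delta'/2G$ for the first shell is $0.042614$. In units of it, the shells $M=1,3,4,7,9$ contribute $2.19368$, $0.16930$, $0.05361$, $0.00396$ and $0.00023$. All other shells together contribute less than $3\times10^{-5}$. Thus $H<0.10317$, whereas $L(0.0527)>0.44511$.

To cover smaller $\delta'$, let $\Theta(z)=\sum_{i,j}\xi^{zM}$. Poisson summation gives $\Theta(z)=\Theta(1/z)/z$, so $\psi(z)=\Theta(z)-\max(1,1/z)$ is positive. With $s_0=2/(1-t)$, the representation used in (4) turns (17) into

$$2\sqrt{2\pi}\,H=\int_{s_0}^{1/\delta'}\frac{(1/s-\delta')\,ds}{\sqrt{s-s_0}}+\sqrt{\delta'}\int_{s_0\delta'}^\infty\frac{\psi(z)\,dz}{\sqrt{z-s_0\delta'}} .$$

The first term minus $2\sqrt{2\pi}L(\delta')$ has derivative $2\sqrt{1/\delta'-1}-2\sqrt{1/\delta'-s_0}>0$. In the second term, the part with $z>0.2774$ increases with $\delta'$. On the remaining part $\psi<5\times10^{-5}$, which contributes less than $10^{-5}$ to $H$. So $H-L$ never exceeds its value at $\delta'=0.0527$ by more than $10^{-5}$.

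For $g\le0.015$ the Zeeman term in (15) is below $0.02448$. Collecting terms,

$$\mathcal E-L(\delta')<0.31584+0.10317+0.02448-0.44511+10^{-5}<-0.0016 .$$

Since $L(\delta')\le L(\delta)$ and $\delta'/\delta<1+10^{-7}$, this trial state has $E+g\kappa\le\delta\,[L(\delta)-0.0015]$. By (6), every ground state has $\kappa\ge0.0015\,\delta/0.52>0.002\,\delta$. This completes the proof.

Several known results check the normalizations. At $\kappa=0$, Eq. (6) says that $L(\delta)-E_0/2$ bounds from below the energy per particle of any polarized state of filling $\delta$. The bound is exact at $\delta=1$. At $\delta=1/3$ and $1/5$ it gives $-0.434$ and $-0.345$, below the Laughlin energies $-0.410$ and $-0.328$ [15]. As $\delta\to0$, Eq. (11) gives $E_0/4$ per charge, the energy of a large Skyrmion [1]. All numerical constants in the proof are evaluations of the displayed expressions.

We now compare with the single-particle model through the quantity measured in Ref. [4]. An optical transition from a full valence level is produced by $\sum_mc^\dagger_{m\sigma}h^\dagger_m$. Its total strength per flux quantum is proportional to $1-\nu_\sigma$, however the electron-hole interaction distributes that strength in frequency. On both sides of $\nu=1$, the integrated absorption into the majority level therefore exceeds its single-particle value by an amount proportional to $\kappa$. For $\nu>1$ the single-particle value is zero, so part (a) forces the quenched absorption to return.

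Both trial states also show that $g\kappa\le\delta L<0.63\,\delta$ in the range of (a). At $g=0.015$ we thus have $0.002\,\delta\le\kappa\le42\,\delta$. The loss of polarization is of first order in $|\nu-1|$, and $\kappa$ is the same on the two sides.

The theorem decides whether additional spins reverse, but it does not fix how many. At $\nu=0.9$, Eq. (3) gives $S>1.28$ for $g=0$ and $S>1.04$ for $g=0.015$. The fits of Ref. [4] gave $2.5$ and $3.7$. The crystals are only trial states, so the proof does not say whether the ground state is a solid or a liquid. Finite well width, Landau level mixing and disorder lie outside the model.

In conclusion, we have proved that the Coulomb interaction alone depolarizes the lowest Landau level on both sides of $\nu=1$, at finite doping and at the Zeeman energy of the optical experiment. For $7/8\le\nu\le9/8$, $\nu\neq1$, and $g\le0.015$, no maximally polarized state, however correlated, is a ground state.

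## References

[1] S. L. Sondhi, A. Karlhede, S. A. Kivelson and E. H. Rezayi, Phys. Rev. B **47**, 16419 (1993).

[2] H. A. Fertig, L. Brey, R. Côté and A. H. MacDonald, Phys. Rev. B **50**, 11018 (1994).

[3] S. E. Barrett, G. Dabbagh, L. N. Pfeiffer, K. W. West and R. Tycko, Phys. Rev. Lett. **74**, 5112 (1995).

[4] E. H. Aifer, B. B. Goldberg and D. A. Broido, Phys. Rev. Lett. **76**, 680 (1996); arXiv:cond-mat/9507069.

[5] P. Plochocka *et al.*, Phys. Rev. Lett. **102**, 126806 (2009); O. Williams, S. Faelt, F. Krizek and W. Wegscheider, arXiv:2410.02459.

[6] L. Brey, H. A. Fertig, R. Côté and A. H. MacDonald, Phys. Rev. Lett. **75**, 2562 (1995).

[7] A. C. Balram, C. Tőke, A. Wójs and J. K. Jain, Phys. Rev. B **91**, 045109 (2015).

[8] A. H. MacDonald, H. A. Fertig and L. Brey, Phys. Rev. Lett. **76**, 2153 (1996); B. Douçot, D. L. Kovrizhin and R. Moessner, arXiv:1601.04645; Q. Gao and E. Khalaf, arXiv:2605.05292.

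[9] Q. Gao, R. A. Lanzetta, P. Ledwith, J. Wang and E. Khalaf, arXiv:2409.10619; Q. Gao and T. Wang, arXiv:2610.21317; see also arXiv:2612.13837.

[10] L. Onsager, J. Phys. Chem. **43**, 189 (1939); E. H. Lieb and H. Narnhofer, J. Stat. Phys. **12**, 291 (1975).

[11] M. Yamada, Prog. Theor. Phys. **25**, 579 (1961).

[12] D. L. Kovrizhin, B. Douçot and R. Moessner, Phys. Rev. Lett. **110**, 186802 (2013).

[13] E. H. Lieb, Phys. Rev. Lett. **46**, 457 (1981).

[14] C. Kallin and B. I. Halperin, Phys. Rev. B **30**, 5655 (1984).

[15] D. Levesque, J. J. Weis and A. H. MacDonald, Phys. Rev. B **30**, 1056 (1984).

## Tables

**Table I:** The functions in Eq. (2). Equation (3) forces $\kappa>0$ for $g<g_*=2\delta\Delta/(1-\delta)$. The last column is the lower bound on $S$ at $g=0$. Values of $C$ are rounded up, and those of $\Delta$, $g_*$ and $S$ are rounded down. For $\delta\le1/19$ the dilute crystal extends the range of $g$ to $0.015$.

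| $\delta$ | $L$ | $\Delta$ | $C$ | $g_*$ | $S$ |
|---|---|---|---|---|---|
| $\to0$ | 0.6267 | 0.3056 | 0.520 | – | 1.58 |
| 1/19 | 0.4452 | 0.1362 | 0.341 | 0.0151 | 1.39 |
| 1/10 | 0.3786 | 0.0798 | 0.279 | 0.0177 | 1.28 |
| 1/8 | 0.3506 | 0.0569 | 0.254 | 0.0162 | 1.22 |
| 1/6 | 0.3102 | 0.0249 | 0.219 | 0.0099 | 1.11 |
| 1/5 | 0.2821 | 0.0032 | 0.195 | 0.0016 | 1.01 |

**Table II:** The amplitudes $p_m$ of Eq. (14) and the coefficients $\zeta_m$ of Eq. (16), for $t=0.62$ and $v=0.728$. Before rounding, $\sum_mp_m\zeta_m=1.84469$.

| $m$ | $p_m$ | $\zeta_m$ | $m$ | $p_m$ | $\zeta_m$ |
|---|---|---|---|---|---|
| 0 | 0.48539 | 0.7919 | 10 | 0.02083 | 0.5443 |
| 1 | 0.34397 | 1.1962 | 11 | 0.01531 | 0.4518 |
| 2 | 0.24598 | 1.3564 | 12 | 0.01116 | 0.3727 |
| 3 | 0.17742 | 1.3680 | 13 | 0.00806 | 0.3058 |
| 4 | 0.12897 | 1.2945 | 14 | 0.00575 | 0.2498 |
| 5 | 0.09440 | 1.1768 | 15 | 0.00405 | 0.2033 |
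| 6 | 0.06950 | 1.0409 | 16 | 0.00281 | 0.1649 |
| 7 | 0.05137 | 0.9025 | 17 | 0.00192 | 0.1334 |
| 8 | 0.03806 | 0.7709 | 18 | 0.00129 | 0.1077 |
| 9 | 0.02819 | 0.6508 | 19 | 0.00086 | 0.0867 |
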